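\documentclass[twoside,centertags]{amsart}

\usepackage[cmtip,all]{xy}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathscr{W}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\der}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dual}{\F_p[\varepsilon]/\varepsilon^2}
\newcommand{\op}{\mathrm{op}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\perf}{Perf}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\ho}{Ho}
\DeclareMathOperator{\iso}{iso}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A note on derivator $K$-theory and filtered modules}
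\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Muro and Raptis found two differential graded algebras which are distinguished by Waldhausen $K$-theory but not by derivator $K$-theory. We give a short proof of their theorem, based on the homology of the subquotients of a filtered module. We also reprove the incompatibility of Maltsiniotis's comparison and localization conjectures.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{derivator} $\der(\W)$ of a suitable Waldhausen category $\W$ assigns to each finite direct category $I$ the homotopy category of diagrams $\ho(\W^{I^{\op}})$. For an exact category $\E$ one writes $\der(\E)$ for the derivator of the category $C^b(\E)$ of bounded complexes, which is triangulated \cite{Kel07}. A $K$-theory space $K(\der)$ was attached to triangulated derivators by Maltsiniotis \cite{Mal07}, and to more general ones by Garkusha \cite{Gar06}. It receives natural maps from the theories of Waldhausen and Quillen,
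$$\mu\colon K(\W)\To K(\der(\W)),\qquad
\rho\colon K(\E)\xrightarrow{\ \sim\ }K(C^b(\E))\xrightarrow{\ \mu\ }K(\der(\E)).$$

Of the three conjectures in \cite{Mal07}, \emph{additivity} is a theorem of Cisinski and Neeman \cite{CN08}. \emph{Comparison} predicts that $\rho$ is always a weak equivalence. \emph{Localization} predicts that $K$ turns short exact sequences of triangulated derivators into homotopy fibrations. Here $\der'\to\der\to\der''$ is short exact if, for every $I$, it identifies $\der'(I)$ with a thick subcategory of $\der(I)$ and $\der''(I)$ with the Verdier quotient.

The map $\mu$ is bijective on $\pi_0$ and $\pi_1$ \cite{Mal07,Mur08} and surjective on $\pi_2$ \cite{Rap22}. That it need not be an equivalence was first seen in the algebraic $K$-theory of spaces \cite{TV04}. Building on work of Schlichting \cite{Sch02} and of Dugger and Shipley \cite{DS09}, Muro and Raptis \cite{MR11} gave an algebraic example. Fix a prime $p$ and consider the differential graded algebras
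\begin{align*}
A&=\F_p[x^{\pm1}],& d&=0,\\
B&=\Z\langle e,x^{\pm1}\rangle/(e^2,\ ex+xe-x^2),& d(e)&=p,\quad d(x)=0,
\end{align*}
where $e$ and $x$ have cohomological degree $-1$. We write $\perf(-)$ for the Waldhausen category of cofibrant perfect right modules.

\begin{thm}[Muro--Raptis]\label{main}
There is a weak equivalence
$$K(\der(\perf(A)))\simeq K(\der(\perf(B))).$$
However, $K_i(\perf(A))\ncong K_i(\perf(B))$, where $i=4$ for $p>3$, $i=5$ for $p=3$, and $i=3$ for $p=2$.
\end{thm}

\begin{thm}[Muro--Raptis]\label{second}
At least one of the comparison and localization conjectures is false.
\end{thm}

The purpose of this note is to simplify the proofs. Both theorems rest on one fact about the stable module category $\W_R$ of $R=\dual$ or $\Z/p^2$: up to levelwise equivalence, the simplicial category $\ho(S_\bullet\W_R)$ is the same for the two rings. The only proof of this that we know is the one in \cite{MR11}. There each level is presented by generators and relations, as a semidirect product of a mesh category and a bimodule. The faces and degeneracies are then specified on generators, and one has to verify that these formulas define a simplicial category.

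Our argument needs neither a presentation nor formulas for the simplicial operators. Multiplication by $\varepsilon$, or by $p$, is a differential on every $R$-module. We send a filtered module to the homology of \emph{all} its subquotients, together with the maps in their exact triangles. This functor is simplicial by construction, and its target does not involve $R$. A Yoneda argument shows that it is fully faithful on homotopy categories.

Several ingredients are old. Such diagrams of homology groups are the systems of Cartan and Eilenberg \cite[XV.7]{CE56}, and diagrams of the same shape are the simplices in Neeman's $K$-theory of triangulated categories \cite{Nee05}. Spendlove and Vandervorst \cite{SV24} use them to classify filtered differential vector spaces up to filtered chain equivalence. The homology of a single $R$-module is used in \cite[\S2]{DS09}, and that of a quiver representation over the dual numbers in \cite{RZ17}. Lemma \ref{split} is a version of Barannikov's normal form for filtered complexes \cite{Bar94}; see \cite[\S2]{DS09} for $n\leq2$ and \cite{GKKP} for more general classification results. None of these results is assumed below. We do take from the literature, as \cite{MR11} does, the passage from $A$ and $B$ to the two rings and the calculation of their $K$-groups. These inputs are stated in the next section.

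\section{The two $K$-theories}\label{background}

For a Waldhausen category $\W$, let $S_\bullet\W$ be Waldhausen's construction \cite{Wal85}, and set
$$K(\W)=\Omega|wS_\bullet\W|,\qquad DK(\W)=\Omega|\iso\ho(S_\bullet\W)|.$$
Here $\ho$ inverts the weak equivalences and $\iso$ discards the non-invertible morphisms. Both spaces are functorial for exact functors, and the localization functors induce a natural map $\mu\colon K(\W)\to DK(\W)$.

Call $\W$ \emph{good} if every morphism factors as a cofibration followed by a weak equivalence, and every morphism inverted in $\ho(\W)$ is a weak equivalence. In this case $DK(\W)$ is naturally weakly equivalent to $K(\der(\W))$, compatibly with $\mu$; see \cite{Gar05,Mur08}. Like \cite{MR11}, we use it as our model for derivator $K$-theory.

\begin{thm}[Cisinski {\cite[Th\'eor\`eme 3.19]{Cis10a}, \cite[Th\'eor\`eme 2.15]{Cis10b}}]\label{invariance}
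If an exact functor $F$ between good Waldhausen categories induces an equivalence of homotopy categories, then $\der(F)$ is an equivalence of derivators, and $DK(F)$ and $K(F)$ are weak equivalences.
\end{thm}

From now on $(R,\alpha)$ is either $(\dual,\varepsilon)$ or $(\Z/p^2,p)$, and $k=R/(\alpha)=\F_p$. The only ideals of $R$ are $0$, $(\alpha)$ and $R$, and $(\alpha)$ is its own annihilator. Hence $R$ is self-injective, by Baer's criterion. Let $\W_R$ be the category $\md(R)$ of finitely generated modules, with the following good Waldhausen structure. The cofibrations are the injections. The weak equivalences are the maps which are invertible modulo those factoring through a free module.

By \cite[Corollary 4.4]{DS09}, the model categories of differential graded modules over $A$ and $B$ are Quillen equivalent to the stable model categories of modules over $\dual$ and $\Z/p^2$, respectively. The compact objects of the latter are, up to weak equivalence, the finitely generated modules. Theorem \ref{invariance}, applied to compact cofibrant objects, therefore gives
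\begin{equation}\label{reduction}
\Phi(\perf(A))\simeq \Phi(\W_{\dual}),\qquad \Phi(\perf(B))\simeq \Phi(\W_{\Z/p^2}),
\end{equation}
for each of $\Phi=\der$, $DK$ and $K$. In particular, $\der(\W_R)$ is triangulated.

There is a homotopy fibration \cite[1.5]{Sch02}
\begin{equation}\label{fibration}
K(R)\To K(k)\To K(\W_R),
\end{equation}
and $K_m(k)$ is finite of order prime to $p$ for $m>0$ \cite[Theorem 8]{Qui72}. Finally, the following $p$-local groups are known:
\begin{equation}\label{table}
\begin{array}{c|c|c|c|l}
p&m&K_m(\dual)_{(p)}&K_m(\Z/p^2)_{(p)}&\\ \hline
>3&3&\Z/p\oplus\Z/p&\Z/p^2&\text{\cite{ALPS85,Gei97}}\\
3&4&0&\Z/3&\text{\cite{HM97}, \cite[Theorem C]{Ang11}}\\
2&2&0&\Z/2&\text{\cite{vdK71,DS75}}
\end{array}
\end{equation}

\section{The proof of Theorem \ref{main}}

The \emph{homology} of an $R$-module $M$ is the $k$-vector space
$$HM=\{x\in M\,;\,\alpha x=0\}/\alpha M.$$
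It vanishes on free modules. For a submodule $M'\subset M$ there is a natural connecting map $\partial\colon H(M/M')\to HM'$, given by $\partial[x]=[\alpha x]$.

An object $X$ of the additive category $S_n\W_R$ is a filtered module
$$0=X_0\subset X_1\subset\cdots\subset X_n$$
with chosen subquotients $X_{ij}=X_j/X_i$, $0\leq i\leq j\leq n$. Morphisms are the linear maps preserving the filtrations, and weak equivalences are those inducing weak equivalences on all subquotients. An order-preserving map $\theta\colon[m]\to[n]$ acts by $(\theta^*X)_{ij}=X_{\theta(i)\theta(j)}$.

Let $Q_n$ be the quiver with vertices $(i,j)$, $0\leq i\leq j\leq n$, and with three arrows
$$(i,j)\To(i,l)\To(j,l)\To(i,j)$$
for each triple $i\leq j\leq l$. We impose no relations. Write $\rep(Q_n)$ for its category of finite-dimensional representations over $k$. Applying $\theta$ to the indices gives a map of quivers $Q_m\to Q_n$, so $\rep(Q_\bullet)$ is a simplicial category. An object $X$ of $S_n\W_R$ defines the representation $HX$ consisting of the maps
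$$HX_{ij}\To HX_{il}\To HX_{jl}\xrightarrow{\ \partial\ }HX_{ij}.$$
Since $\theta$ acts on both sides by substitution of indices, we have an additive \emph{simplicial} functor
$$H\colon S_\bullet\W_R\To\rep(Q_\bullet).$$
It remains to study it for a fixed $n$.

For $0\leq a\leq b\leq n$, define an object $P^{ab}$ of $S_n\W_R$ by
$$P^{ab}_{ij}=F_j/F_i,\qquad
F_t=\begin{cases}0,&t<a,\\ (\alpha),&a\leq t<b,\\ R,&b\leq t.\end{cases}$$
Its underlying module $F_n/F_0$ is $R$ if $a>0$, and $k$ if $0=a<b$, while $P^{00}=0$. A morphism $P^{ab}\to X$ is a linear map $R\to X_n$ carrying each $F_t$ into $X_t$. Thus the morphisms are exactly the maps
$$f_x\colon P^{ab}\To X,\quad r\mapsto rx,\qquad\text{where } x\in X_b \text{ and } \alpha x\in X_a.$$

\begin{lem}\label{split}
Every object $X$ of $S_n\W_R$ is a finite direct sum of objects $P^{ab}$.
\end{lem}

\begin{proof}
By induction on the length of $X_n$, it is enough to split a non-zero $P^{ab}$ off any $X\neq0$. Take the least $a$ with $X_a\neq0$, and a non-zero $y\in X_a$ with $\alpha y=0$.

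If $y\notin\alpha X_n$, choose a linear map $\varphi\colon X_n\to k$ with $\varphi(y)=1$. Since $X_{a-1}=0$, it is a morphism $X\to P^{0a}$, and it is a retraction of $f_y\colon P^{0a}\to X$.

Otherwise write $y=\alpha x$ with $x\in X_b$ and $b$ minimal, so that $b\geq a$. The class of $y$ generates a copy of $k$ in $X_n/\alpha X_{b-1}$. As $R$ is self-injective, there is a linear map $\varphi\colon X_n\to R$ with $\varphi(y)=\alpha$ and $\varphi(\alpha X_{b-1})=0$. Then $\varphi(X_{b-1})\subset(\alpha)$ and $X_{a-1}=0$, so $\varphi$ is a morphism $X\to P^{ab}$. The composite $\varphi f_x$ is multiplication by $\varphi(x)$, which is a unit because $\alpha\varphi(x)=\alpha$.
\end{proof}

Let $V^{ab}$ be the representation of $Q_n$ with value $k$ at $(i,j)$ if exactly one of the conditions
\begin{equation}\label{conditions}
i<a\leq j,\qquad\qquad i<b\leq j
\end{equation}
holds, and with value $0$ otherwise. Every arrow between two copies of $k$ is the identity.

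\begin{lem}\label{cyclic}
The representation $HP^{ab}$ is isomorphic to $V^{ab}$, and it is generated by the class $[1]$ at the vertex $(a,b)$.
\end{lem}

\begin{proof}
The module $F_j/F_i$ is $R$ if both conditions \eqref{conditions} hold, and $0$ if neither does. It is $(\alpha)$ if only the first holds, and $R/(\alpha)$ if only the second holds. Its homology is therefore zero in the first two cases, and has basis $[\alpha]$, respectively $[1]$, in the other two.

Consider an arrow between non-zero spaces. If it is $(i,j)\to(i,l)$ or $(i,l)\to(j,l)$, the same condition holds at both ends, and the basis is preserved. If it is $(j,l)\to(i,j)$, then $i<a\leq j<b\leq l$ and $\partial[1]=[\alpha]$. Hence $HP^{ab}\cong V^{ab}$. Each non-zero space is reached from $(a,b)$ by a path of such arrows, namely
\begin{align*}
(a,b)&\to(j,b)\to(i,j)&&\text{if } i<a\leq j<b,\\
(a,b)&\to(a,j)\to(i,j)&&\text{if } a\leq i<b\leq j.\qedhere
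\end{align*}
\end{proof}

\begin{lem}\label{yoneda}
For all $X$ and $Y$ in $S_n\W_R$, the map $H\colon\Hom(Y,X)\to\Hom(HY,HX)$ is surjective. Every morphism in its kernel factors through an object whose subquotients are all free.
\end{lem}

\begin{proof}
By Lemma \ref{split} we may assume $Y=P^{ab}$. By Lemma \ref{cyclic}, evaluation at $[1]$ is an injection
$$\Hom(HP^{ab},HX)\hookrightarrow H(X_b/X_a)=\frac{\{x\in X_b\,;\,\alpha x\in X_a\}}{X_a+\alpha X_b}.$$
It sends $Hf_x$ to $[x]$. These classes exhaust the target, so every morphism $HP^{ab}\to HX$ is of the form $Hf_x$. If $Hf_x=0$, then $x=y+\alpha z$ with $y\in X_a$ and $z\in X_b$, and $f_x$ is the composite
$$P^{ab}\xrightarrow{\ f_{(1,\alpha)}\ }P^{aa}\oplus P^{bb}\xrightarrow{\ (f_y,\,f_z)\ }X.$$
The subquotients of the middle object are free.
\end{proof}

For $n=1$, the lemma says that $H$ is fully faithful on the stable module category. Consequently a map in $\W_R$, and hence in any $S_n\W_R$, is a weak equivalence if and only if $H$ inverts it.

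Let $\T_n\subset\rep(Q_n)$ be the full subcategory of representations isomorphic to finite direct sums of the $V^{ab}$. Its definition does not mention $R$. By Lemmas \ref{split} and \ref{cyclic} it is the essential image of $H$. Since $H$ is simplicial, $\T_\bullet$ is a simplicial subcategory of $\rep(Q_\bullet)$.

\begin{prop}\label{key}
Homology induces a simplicial functor
$$\bar H\colon\ho(S_\bullet\W_R)\To\T_\bullet$$
which is an equivalence of categories in each degree. In particular, it induces a weak equivalence $DK(\W_R)\simeq\Omega|\iso\T_\bullet|$.
\end{prop}

\begin{proof}
As $H$ inverts weak equivalences, it factors uniquely as $\bar H\gamma$, where $\gamma$ is the localization functor. By uniqueness $\bar H$ is simplicial. It is full and essentially surjective because $H$ is, so only faithfulness is left.

Suppose that $f,g\colon Y\to X$ satisfy $Hf=Hg$. By Lemma \ref{yoneda}, $f-g=vu$ for some $u\colon Y\to Z$ and $v\colon Z\to X$ with $HZ=0$. The maps $\binom{1}{u},\binom{1}{0}\colon Y\to Y\oplus Z$ are sections of the projection to $Y$, which is a weak equivalence, so $\gamma$ identifies them. Composing with $(g,v)\colon Y\oplus Z\to X$ gives $\gamma f=\gamma g$.

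If $w$ is a weak equivalence, Lemma \ref{yoneda} provides $w'$ with $Hw'=(Hw)^{-1}$, and then $\gamma w'=(\gamma w)^{-1}$ by the previous paragraph. Hence every morphism of $\ho(S_n\W_R)$ has the form $\gamma f$, and the previous paragraph shows that $\bar H$ is faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{reduction} and Proposition \ref{key}, both derivator $K$-theory spaces are weakly equivalent to $\Omega|\iso\T_\bullet|$. The long exact sequence of \eqref{fibration}, localized at $p$, gives
$$K_i(\W_R)_{(p)}\cong K_{i-1}(R)_{(p)},\qquad i\geq2.$$
The second assertion now follows from \eqref{reduction} and \eqref{table}, with $i=m+1$.
\end{proof}

\begin{rem}
It would not suffice to record $HX_1\to\cdots\to HX_n$. For $n=2$, the morphism $f_1\colon P^{12}\to P^{02}$ induces zero at the vertices $(0,1)$ and $(0,2)$, but an isomorphism $k\to k$ at $(1,2)$. Morphisms of this kind form the bimodule which is computed in \cite{MR11}. Once all subquotients are recorded, they need no separate treatment.
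\end{rem}

\section{The proof of Theorem \ref{second}}

We keep the strategy of \cite{Sch02} and \cite{MR11}: if both conjectures held, $K(R)$ would be the homotopy fiber of a map which does not depend on $R$.

Let $\mathscr{C}_R=C^b(\md(R))$, with the injections as cofibrations and the quasi-isomorphisms as weak equivalences. Let $\mathscr{P}_R\subset\mathscr{C}_R$ be the full subcategory of perfect complexes, that is, those quasi-isomorphic to a bounded complex in the category $\proj(R)$ of finitely generated projectives. Let $\tilde\W_R$ have the same underlying category and cofibrations as $\mathscr{C}_R$, with the maps whose cone is perfect as weak equivalences.

\begin{lem}\label{exact}
The sequence
$$\der(\proj(R))\To\der(\md(R))\To\der(\tilde\W_R)$$
is a short exact sequence of triangulated derivators. The inclusion $\W_R\to\tilde\W_R$ in degree zero induces an equivalence of derivators.
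\end{lem}

\begin{proof}
Fix a finite direct category $I$. Then $\ho(\mathscr{C}_R^{I^{\op}})$ is the bounded derived category $\mathscr{D}$ of the abelian category $\md(R)^{I^{\op}}$. Let $\mathscr{N}\subset\mathscr{D}$ be the thick subcategory of pointwise perfect complexes. These complexes are closed under quasi-isomorphism, so the calculus of fractions gives $\ho(\mathscr{P}_R^{I^{\op}})=\mathscr{N}$. A chain map is a weak equivalence in $\tilde\W_R^{I^{\op}}$ precisely when its cone lies in $\mathscr{N}$. Thus $\ho(\tilde\W_R^{I^{\op}})=\mathscr{D}/\mathscr{N}$, as both have the same universal property. This shows that $\der(\mathscr{P}_R)\to\der(\mathscr{C}_R)\to\der(\tilde\W_R)$ is short exact at every $I$.

Now take $I$ to be a point. These descriptions, together with mapping cylinders, show that the three Waldhausen categories are good. They also show that the exact functors
$$C^b(\proj(R))\To\mathscr{P}_R,\qquad \W_R\To\tilde\W_R$$
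induce equivalences of homotopy categories. For the first, this is because morphisms in $\mathscr{D}$ between bounded complexes of projectives are homotopy classes of chain maps. For the second, it is the theorem that the stable module category of a self-injective artinian ring maps by an equivalence to its bounded derived category modulo perfect complexes \cite[Theorem 2.1]{Ric89}, \cite[Theorem 4.4.1]{Buc21}. By Theorem \ref{invariance} both functors induce equivalences of derivators. In particular $\der(\tilde\W_R)$ is triangulated, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Suppose that both conjectures hold. Regard $\md(k)$ as a Waldhausen category with the injections and the isomorphisms, so that $DK(\md(k))=K(\md(k))$. Viewing vector spaces as $R$-modules, and modules as complexes in degree zero, we get a commutative square
$$\xymatrix{
DK(\md(k))\ar[r]\ar[d]_{j_R}&DK(\mathscr{C}_R)\ar[d]\\
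DK(\W_R)\ar[r]&DK(\tilde\W_R).}$$
The top map is the d\'evissage equivalence $K(\md(k))\to K(\md(R))$ \cite[Theorem 4]{Qui73} followed by $\rho$, so it is a weak equivalence by comparison. The bottom map is a weak equivalence by Lemma \ref{exact}. By the same lemma and localization, the right-hand map has homotopy fiber $K(\der(\proj(R)))$, which is $K(R)$ by comparison. Hence $K(R)$ is the homotopy fiber of $j_R$.

By Proposition \ref{key}, it is also the homotopy fiber of $\bar Hj_R$. This map is induced by the composite
$$S_\bullet\md(k)\To S_\bullet\W_R\xrightarrow{\ H\ }\T_\bullet.$$
Since $\alpha$ acts as zero on vector spaces, the composite sends $X$ to the representation
$$X_{ij}\To X_{il}\To X_{jl}\xrightarrow{\ 0\ }X_{ij}.$$
It is therefore the same functor for both rings. We conclude that $K(\dual)\simeq K(\Z/p^2)$, in contradiction with \eqref{table}.
\end{proof}

\begin{thebibliography}{GKKP23}

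\bibitem[ALPS85]{ALPS85}
J.~E. Aisbett, E.~Lluis-Puebla, and V.~Snaith, \emph{On $K_*(\mathbf{Z}/n)$ and $K_*(\mathbf{F}_q[t]/(t^2))$}, Mem. Amer. Math. Soc. \textbf{57} (1985), no.~329.

\bibitem[Ang11]{Ang11}
V.~Angeltveit, \emph{On the algebraic $K$-theory of Witt vectors of finite length}, arXiv:1101.1866.

\bibitem[Bar94]{Bar94}
S.~A. Barannikov, \emph{The framed Morse complex and its invariants}, Adv. Soviet Math. \textbf{21} (1994), 93--115.

\bibitem[Buc21]{Buc21}
R.-O. Buchweitz, \emph{Maximal Cohen--Macaulay modules and Tate cohomology}, Math. Surveys Monogr., vol.~262, Amer. Math. Soc., 2021.

\bibitem[CE56]{CE56}
H.~Cartan and S.~Eilenberg, \emph{Homological algebra}, Princeton University Press, 1956.

\bibitem[Cis10a]{Cis10a}
D.-C. Cisinski, \emph{Cat\'egories d\'erivables}, Bull. Soc. Math. France \textbf{138} (2010), 317--393.

\bibitem[Cis10b]{Cis10b}
D.-C. Cisinski, \emph{Invariance de la $K$-th\'eorie par \'equivalences d\'eriv\'ees}, J. $K$-Theory \textbf{6} (2010), 505--546.

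\bibitem[CN08]{CN08}
D.-C. Cisinski and A.~Neeman, \emph{Additivity for derivator $K$-theory}, Adv. Math. \textbf{217} (2008), 1381--1475.

\bibitem[DS75]{DS75}
R.~K. Dennis and M.~R. Stein, \emph{$K_2$ of discrete valuation rings}, Adv. Math. \textbf{18} (1975), 182--238.

\bibitem[DS09]{DS09}
D.~Dugger and B.~Shipley, \emph{A curious example of triangulated-equivalent model categories which are not Quillen equivalent}, Algebr. Geom. Topol. \textbf{9} (2009), 135--166.

\bibitem[Gar05]{Gar05}
G.~Garkusha, \emph{Systems of diagram categories and $K$-theory II}, Math. Z. \textbf{249} (2005), 641--682.

\bibitem[Gar06]{Gar06}
G.~Garkusha, \emph{Systems of diagram categories and $K$-theory I}, Algebra i Analiz \textbf{18} (2006), no.~6, 131--186.

\bibitem[Gei97]{Gei97}
T.~Geisser, \emph{On $K_3$ of Witt vectors of length two over finite fields}, $K$-Theory \textbf{12} (1997), 193--226.

\bibitem[GKKP23]{GKKP}
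N.~Gao, J.~K\"ulshammer, S.~Kvamme, and C.~Psaroudakis, \emph{A functorial approach to monomorphism categories II: Indecomposables}, arXiv:2303.07753.

\bibitem[HM97]{HM97}
L.~Hesselholt and I.~Madsen, \emph{Cyclic polytopes and $K$-theory of truncated polynomial algebras}, Invent. Math. \textbf{130} (1997), 73--97.

\bibitem[Kel07]{Kel07}
B.~Keller, \emph{Appendice: Le d\'erivateur triangul\'e associ\'e \`a une cat\'egorie exacte}, Contemp. Math., vol.~431, Amer. Math. Soc., 2007, pp.~369--373.

\bibitem[Mal07]{Mal07}
G.~Maltsiniotis, \emph{La $K$-th\'eorie d'un d\'erivateur triangul\'e}, Contemp. Math., vol.~431, Amer. Math. Soc., 2007, pp.~341--368.

\bibitem[MR11]{MR11}
F.~Muro and G.~Raptis, \emph{A note on $K$-theory and triangulated derivators}, Adv. Math. \textbf{227} (2011), 1827--1845, arXiv:1007.4776.

\bibitem[Mur08]{Mur08}
F.~Muro, \emph{Maltsiniotis's first conjecture for $K_1$}, Int. Math. Res. Not. (2008), Art. ID rnm153.

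\bibitem[Nee05]{Nee05}
A.~Neeman, \emph{The $K$-theory of triangulated categories}, Handbook of $K$-theory, Springer, 2005, pp.~1011--1078.

\bibitem[Qui72]{Qui72}
D.~Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. (2) \textbf{96} (1972), 552--586.

\bibitem[Qui73]{Qui73}
D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math., vol.~341, Springer, 1973, pp.~85--147.

\bibitem[Rap22]{Rap22}
G.~Raptis, \emph{Higher homotopy categories, higher derivators, and $K$-theory}, Forum Math. Sigma \textbf{10} (2022), e54.

\bibitem[Ric89]{Ric89}
J.~Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra \textbf{61} (1989), 303--317.

\bibitem[RZ17]{RZ17}
C.~M. Ringel and P.~Zhang, \emph{Representations of quivers over the algebra of dual numbers}, J. Algebra \textbf{475} (2017), 327--360.

\bibitem[Sch02]{Sch02}
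M.~Schlichting, \emph{A note on $K$-theory and triangulated categories}, Invent. Math. \textbf{150} (2002), 111--116.

\bibitem[SV24]{SV24}
K.~Spendlove and R.~Vandervorst, \emph{Graded differential groups, Cartan--Eilenberg systems and conjectures in Conley index theory}, arXiv:2406.19977.

\bibitem[TV04]{TV04}
B.~To\"en and G.~Vezzosi, \emph{A remark on $K$-theory and $S$-categories}, Topology \textbf{43} (2004), 765--791.

\bibitem[vdK71]{vdK71}
W.~van~der Kallen, \emph{Le $K_2$ des nombres duaux}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{273} (1971), A1204--A1207.

\bibitem[Wal85]{Wal85}
F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math., vol.~1126, Springer, 1985, pp.~318--419.

\end{thebibliography}

\end{document}
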